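\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\bar{x}}
\newcommand{\ty}{\bar{y}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}{\operatorname{av}}
\newcommand{\co}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[teo]{Remark}

\begin{document}

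\title[Joint majorization of noncommuting tuples]{The local form of unitary mixtures and joint majorization of noncommuting tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in a $\sigma$-finite semifinite von Neumann algebra, the norm closed convex hull of the joint unitary orbit of an arbitrary $n$-tuple is weakly closed. Neither normality nor commutativity is assumed. This answers a question going back to Hiai and Nakamura for all $\sigma$-finite algebras without a type III summand, in particular for every II$_1$ factor and for $B(\ell^2)$. The approximation is uniform: each point of the weakly closed hull of a tuple of contractions is within $\eps$, in operator norm, of an average of $N$ unitary conjugates of the tuple, where $N$ depends only on $n$ and $\eps$. As a consequence, every pointwise weak limit of convex combinations of inner automorphisms is a pointwise norm limit of such maps on each separable $C^*$-subalgebra.
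\end{abstract}

\maketitle

\section{Introduction}

A self-adjoint matrix is majorized by another one exactly when it is a convex combination of its unitary conjugates. Kamei \cite{Ka} and Hiai \cite{Hi} carried majorization to von Neumann algebras, where the convex hull has to be closed and so a topology has to be chosen. Hiai and Nakamura \cite[Theorem 6.4]{HN} showed that the choice is immaterial for a self-adjoint element of a $\sigma$-finite algebra: the norm closure and the weak closure agree. Argerami and Massey \cite{AM} obtained the same conclusion for commuting self-adjoint tuples in a II$_1$ factor. They did so by approximating doubly stochastic maps in norm, on separable abelian $C^*$-subalgebras, by convex combinations of inner automorphisms. Since then the theory has been developed in $C^*$-algebras for self-adjoint elements \cite{NS,NRS}, normal elements \cite{HL} and commuting tuples \cite{MS}. One of its themes is \emph{uniform majorization} \cite{NS,NRS}, that is, the existence of a bound on the number of unitaries needed for a given precision (see also \cite{ART}).

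These descriptions of the convex hull rest on the spectral theorem. Without it the situation is different: for noncommuting matrices, interpolation by a doubly stochastic completely positive map does not imply membership in the convex hull of the orbit \cite{KS}. Whether the two closures of the convex hull agree for an arbitrary element of a $\sigma$-finite algebra is a question that goes back to \cite[p.~36]{HN}. It is recorded as open by Pichot and S\'eguin \cite[Section 3]{PS}, who characterize each closure separately. The main goal of this paper (section \ref{mayo}) is to answer it affirmatively in the semifinite case, for tuples, and with a bound on the number of unitaries that depends only on the length of the tuple and on the precision.

The central step is a \emph{local form} for convex combinations of inner automorphisms of a finite algebra (section \ref{local}): on $n$ given operators, any such map is close in norm to one with boundedly many terms. Random sampling achieves this in the trace norm, but in the operator norm it loses the logarithm of the dimension \cite{AW}, and so it gives nothing in a II$_1$ factor. We use instead a descent of Frank--Wolfe type \cite{FW} for the norm of a completely positive map on $L^2(\M)$. By a Perron--Frobenius argument, the vectors that nearly attain this norm become almost central after a change of weight. For almost central vectors, the errors of sampling can be repaired on a decreasing sequence of projections.

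Our arguments use the trace throughout, and the question remains open for algebras of type III. We make no attempt to estimate the number of unitaries, which in our proof is very large.

The contents are arranged as follows. Section \ref{prel} fixes notation and collects some inequalities. In section \ref{local} we state a technical proposition and deduce the local form from it. Section \ref{mayo} contains the characterizations of joint majorization, and section \ref{cons} some of their consequences. The proposition stated in section \ref{local} is proved in section \ref{tec}.

\section{Preliminaries}\label{prel}

We always denote by $\M$ a $\sigma$-finite von Neumann algebra with a faithful normal semifinite trace $\tau$. For a projection $e$ we write $e^\perp=1-e$, and $\av$ is the arithmetic mean of a finite family. The letter $C$ denotes constants that depend only on $n$ and may change from line to line.

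\subsection{Convex hulls of joint unitary orbits}

Let $\cD(\M)$ be the convex hull of the maps $z\mapsto u^*zu$, with $u\in\M$ unitary. Its elements will be called \textbf{unitary mixtures}, and $\cD_N(\M)$ is the set of arithmetic means of $N$ inner automorphisms. For $\tx=(x_1,\dots,x_n)\in\M^n$ we put $\|\tx\|=\max_i\|x_i\|$ and
\[
\co\,\U(\tx)=\{(\rho(x_1),\dots,\rho(x_n)):\rho\in\cD(\M)\}.
\]
Its closures in the norm and in the $\sigma$-weak topology are $\overline{\co}\,\U(\tx)$ and $\overline{\co}^{\,w}\U(\tx)$. To save indices, $x,y,\dots$ stand for the entries of $\tx,\ty,\dots$ in an arbitrary common position, and $\sum_x$ is the sum over the positions.

\subsection{Some inequalities}

A completely positive map $\Phi$ defines a seminorm $\|s\|_\Phi=\|\Phi(s^*s)\|^{1/2}$, and by Stinespring's theorem
\begin{equation}\label{cs}
\|\Phi(r^*zs)\|\le\|r\|_\Phi\,\|z\|\,\|s\|_\Phi .
\end{equation}

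Let $u$ be a unitary and $e$ a finite projection. We denote by $u_e$ a unitary of $e\M e$ with $eue=u_e|eue|$. Put $\delta=(e-|eue|)^{1/2}$ and $\delta_*=(e-|eu^*e|)^{1/2}$. Since $e-|eue|\le e-|eue|^2$, we have
\begin{equation}\label{polar}
\begin{gathered}
u_e-eue=\delta_*u_e\delta,\qquad \delta^2\le|e^\perp ue|^2,\qquad \delta_*^2\le|e^\perp u^*e|^2,\\
|u_e-ue|^2\le 2|e^\perp ue|^2 .
\end{gathered}
\end{equation}

The left and right multiplications by a self-adjoint operator commute on $L^2(\M)$. Their joint spectral measure shows that $\|[D,f(a)]\|_2\le\|[D,a]\|_2$ if $f$ is $1$-Lipschitz. Taking $f(t)=|t|$ and $a=\left(\begin{smallmatrix}0&\zeta\\ \zeta^*&0\end{smallmatrix}\right)$, we get a form of the Araki--Yamagami inequality \cite{AY}: for $\zeta\in L^2(\M)$ and self-adjoint $D,D'\in\M$,
\begin{equation}\label{ay}
\|[D,|\zeta^*|]\|_2\le\sqrt2\,\|D\zeta-\zeta D'\|_2 .
\end{equation}

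Finally, let $\psi(t)=\sqrt{1+t^2}-1$, so that $|\psi'|\le1$ and $0\le\psi''\le1$. If $\tau$ is finite, $Z,S,R$ are self-adjoint and $e$ is a projection, the inequalities of Klein and Jensen give
\begin{equation}\label{klein}
\begin{gathered}
\tau\psi(Z+S+R)\le\tau\psi(Z)+\tau(\psi'(Z)S)+\|S\|_2^2+\|R\|_1,\\
\tau\psi(eZe)\le\tau\psi(Z).
\end{gathered}
\end{equation}

\section{The local form of unitary mixtures}\label{local}

In this section and in section \ref{tec}, $\tau(1)=1$ and $\tx$ is an $n$-tuple of self-adjoint contractions in $\M$. We also assume that $\M$ has separable predual. This is no restriction in Theorem \ref{finito}, which involves finitely many operators. We first state Proposition \ref{paso}, whose proof is postponed to section \ref{tec}, and then derive the theorem from it.

Given a finite probability space $\Omega$, let $\hM=\M\otimes\ell^\infty(\Omega)$ with the product trace $\tau$, and let $E:\hM\to\M$ be the average over $\Omega$. A \textbf{height} is a positive element of $L^2(\hM)$ with bounded inverse. Suppose that $k,k'$ are heights and that $s\in\hM$ satisfies $sk's^*\le Kk$ and $s^*ks\le Kk'$ for some $K>0$. Apply the three lines theorem to spectral truncations of $k$ and $k'$. It shows that
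\[
s_z=k^{-z}s\,k'^{\,z}
\]
is bounded by $\sqrt K$ and $*$-strongly continuous on the strip $|\re z|\le\frac12$, and holomorphic in its interior.

For a unitary $g\in\hM$ we define, on $L^2(\hM)$,
\[
\Phi(\eta)=\frac1{n+2}\sum_s s\eta s^*,\qquad s\in\{g,g^*,x_1,\dots,x_n\}.
\]
This is a self-adjoint, positivity preserving contraction. If $k$ is a height with $\Phi(k)\le2k$, we take $k'=k$ and set, with the same range for $s$,
\[
\cQ(\eta)=\sum_s\int_\RR\|s_{it-1/2}\,\eta-\eta\,s_{it+1/2}\|_2^2\,\frac{dt}{\cosh\pi t}.
\]
The next result says that boundedly many unitaries suffice to move $x$ a definite distance towards $E(g^*xg)$, when this is tested on vectors for which $\cQ$ is small.

\begin{pro}\label{paso}
For $0<\eps<1$ there are $\kappa,K>0$ and an integer $N_0$, depending only on $n$ and $\eps$, with the following property. Given $\tx$, $g$ and a height $k$ with $\Phi(k)\le2k$, there are unitaries $U_1,\dots,U_{N_0}\in\M$ and an operator $0\le Y\le1$ in $\hM$ such that
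\begin{enumerate}
\item[(i)] $\|\av(U-1)\|\le C\kappa$;
\item[(ii)] for every $\xi\in L^2(\M)$,
\[
\big\|\big(\kappa^{-1}\av(U^*xU-x)-E(g^*xg-x)\big)\xi\big\|_2\le C\eps\|\xi\|_2+C\|Y^{1/2}\xi\|_2;
\]
\item[(iii)] $\|Y^{1/2}\eta\|_2^2\le\eps^4\|\eta\|_2^2+K\cQ(\eta)$ for every $\eta\in L^2(\hM)$.
\end{enumerate}
\end{pro}

The form $\cQ$ arises from a noncommutative version of the ground state representation of a symmetric positive kernel. For a height $k$, a self-adjoint $\xi\in L^2(\hM)$ and $b\ge0$ dominated by a multiple of $k$, put
\[
\Gamma_{k,\xi}(b)=\int_\RR\tau\big(\xi\,k^{-it-1/2}\,b\,k^{it-1/2}\,\xi\big)\frac{dt}{\cosh\pi t}.
\]
This is additive, positively homogeneous and increasing in $b$, and $\Gamma_{k,\xi}(k)=\|\xi\|_2^2$.

\begin{lema}\label{ground}
Let $k,k',s$ be as above and let $\xi,\eta\in L^2(\hM)$ be self-adjoint. Then
\[
2\tau(\xi s\eta s^*)=\Gamma_{k,\xi}(sk's^*)+\Gamma_{k',\eta}(s^*ks)-\int_\RR\|s_{it-1/2}\,\eta-\xi\,s_{it+1/2}\|_2^2\,\frac{dt}{\cosh\pi t}.
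\]
\end{lema}

\begin{proof}
The function $f(z)=\tau\big((\xi s_{-\bar z})^*s_z\eta\big)$ is bounded and continuous on the strip, holomorphic inside, and $f(-\bar z)=\overline{f(z)}$. The Poisson formula for the strip gives $f(0)=\int\re f(it-\frac12)\,dt/\cosh\pi t$. The identity follows by expanding the square.
\end{proof}

\begin{teo}\label{finito}
For each $\eps>0$ there is $N=N(n,\eps)$ such that, for all $\M$ and $\tx$ as above and all $\rho\in\cD(\M)$, some $\rho'\in\cD_N(\M)$ satisfies $\|\rho'(\tx)-\rho(\tx)\|\le\eps$.
\end{teo}

\begin{proof}
Write $y=\rho(x)=E(g_0^*xg_0)$ with $g_0\in\hM$ unitary, and let $\eps<1$. For a unitary $u\in\M$, let $\Phi_u$ be the map $\Phi$ associated with the tuple $u^*\tx u$ and the unitary $g=u^*g_0$, and let $R_u=(2-\Phi_u)^{-1}$. For a finitely supported probability measure $\nu$ on the unitary group of $\M$, put $X=\int u^*xu\,d\nu(u)-y$ and
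\[
\Psi_\nu(\xi)=\sum_xX\xi X+\eps\int ER_u(\xi)\,d\nu(u),\qquad\xi\in L^2(\M).
\]
This operator is self-adjoint and positivity preserving. Hence its norm $\lambda(\nu)$ is the supremum of $\tau(\xi\Psi_\nu(\xi))$ over positive unit vectors $\xi$. Testing on spectral projections of $X$ gives $\|X\|^2\le\lambda(\nu)$, and clearly $\lambda(\nu)\le C$. We shall find $t=t(n,\eps)>0$ such that every $\nu$ can be replaced by a measure $\nu'$, with support at most $N_0+1$ times larger, for which
\begin{equation}\label{descenso}
\lambda(\nu')\le(1-2t)\lambda(\nu)+C\eps t .
\end{equation}
Starting from a point mass, a bounded number of such steps gives a measure with boundedly many atoms and $\|X\|^2\le C\eps$. Rounding its weights and renaming $\eps$ then proves the theorem.

Let $0<t<\min(\kappa,\eps,\frac12)$, $\lambda=\lambda(\nu)$ and $\Psi=\Psi_\nu$. The Neumann series shows that $k=(\lambda+t-\Psi)^{-1}(1)\in L^2(\M)$ and $k_u=R_u(k)$ are heights, and
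\[
\Psi(k)\le(\lambda+t)k,\qquad k+\Phi_u(k_u)=2k_u .
\]
For each $u$ in the support of $\nu$, apply Proposition \ref{paso} to $u^*\tx u$, $u^*g_0$ and $k_u$. Denote the form by $\cQ_u$ and the resulting operators by $U_{u,c}$ and $Y_u$. Let $\nu'$ be obtained from $\nu$ by moving the fraction $t/\kappa$ of the mass of each $u$ evenly to the unitaries $uU_{u,c}$. This changes $X$ into $X+t\Delta$, where
\[
\Delta=\int\kappa^{-1}\av_c\big(U_{u,c}^*u^*xuU_{u,c}-u^*xu\big)\,d\nu(u).
\]

Since $|U-1|^2=|U^*-1|^2=-2\re(U-1)$, (i) gives $\|\av|U-1|^2\|\le C\kappa$. Together with (i) and \eqref{cs}, this shows that $\|\Delta\|\le C$. It also shows that the operators $d_c=\Phi_{uU_{u,c}}-\Phi_u$ satisfy $\|\av d_c\|+\|\av d_c^2\|\le C\kappa$. Indeed, if $s'$ is the change in one of the coefficients $s$, then $\av s'$, $\av|s'|^2$ and $\av|s'^*|^2$ have norm at most $C\kappa$. From
\[
R_{uU_{u,c}}-R_u=R_ud_cR_u+R_ud_cR_{uU_{u,c}}d_cR_u
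\]
we get $\|\av R_{uU_{u,c}}-R_u\|\le C\kappa$. Therefore
\begin{equation}\label{variacion}
\Big\|\Psi_{\nu'}(\xi)-\Psi(\xi)-t\sum_x(X\xi\Delta+\Delta\xi X)\Big\|_2\le C\eps t\|\xi\|_2 .
\end{equation}
Choose a positive unit vector $\xi$ with $\tau(\xi\Psi_{\nu'}(\xi))\ge\lambda(\nu')-t^2$. By \eqref{variacion} we have $\|\Psi_{\nu'}-\Psi\|\le Ct$, so $\tau(\xi\Psi(\xi))\ge\lambda-Ct$.

Let $\eta_u=R_u(\xi)$. Then $\xi+\Phi_u(\eta_u)=2\eta_u$, $\xi\le2\eta_u$ and $\|\eta_u\|_2\le1$. The heights $k$ and $k_u$ dominate multiples of each other, because $\Omega$ and the support of $\nu$ are finite. Thus Lemma \ref{ground} gives
\begin{align*}
\tau(\xi X\xi X)&\le\Gamma_{k,\xi}(XkX),\\
2\tau(\xi\eta_u)&\le\Gamma_{k,\xi}(Ek_u)+\Gamma_{k_u,\eta_u}(k),\\
\tau(\eta_u\Phi_u(\eta_u))&=\Gamma_{k_u,\eta_u}(\Phi_u(k_u))-\cQ_u(\eta_u)/(2n+4).
\end{align*}
The last two lines add up to $\tau(\xi\eta_u)\le\Gamma_{k,\xi}(Ek_u)-\cQ_u(\eta_u)/(2n+4)$. Hence
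\[
\frac{\eps}{2n+4}\int\cQ_u(\eta_u)\,d\nu\le\Gamma_{k,\xi}(\Psi(k))-\tau(\xi\Psi(\xi))\le Ct .
\]
By (iii) we can therefore fix $t=t(n,\eps)$ so that $\int\|Y_u^{1/2}\eta_u\|_2^2\,d\nu\le2\eps^4$. Moreover,
\[
\|Y_u^{1/2}\xi\|_2^2\le\|\xi^{1/2}Y_u\xi^{1/2}\|_2=\|Y_u^{1/2}\xi Y_u^{1/2}\|_2\le2\|Y_u^{1/2}\eta_u\|_2 .
\]
Now (ii) yields $\|(\Delta+X)\xi\|_2\le C\eps$, and by \eqref{variacion}
\[
\lambda(\nu')\le\lambda-2t\sum_x\tau(\xi X\xi X)+C\eps t .
\]
Since $\sum_x\tau(\xi X\xi X)\ge\tau(\xi\Psi(\xi))-\eps\ge\lambda-C\eps$, this is \eqref{descenso}.
\end{proof}

\section{Joint majorization of noncommuting tuples}\label{mayo}

We return to an arbitrary $\sigma$-finite semifinite algebra. We say that $\ty$ is \textbf{jointly majorized} by $\tx$ if the conditions of the following theorem hold. For commuting self-adjoint tuples in a II$_1$ factor this is the relation studied in \cite{AM}.

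\begin{teo}\label{principal}
There are integers $N(n,\eps)$ such that, for every $\sigma$-finite semifinite von Neumann algebra $\M$ and all $\tx,\ty\in\M^n$, the following conditions are equivalent:
\begin{enumerate}
\item $\ty\in\overline{\co}^{\,w}\U(\tx)$.
\item $\ty\in\overline{\co}\,\U(\tx)$.
\item For each $\eps>0$ there are $N=N(n,\eps)$ unitaries $u_1,\dots,u_N\in\M$ with
\[
\Big\|y_i-\frac1N\sum_{c=1}^Nu_c^*x_iu_c\Big\|\le\eps\|\tx\|,\qquad1\le i\le n.
\]
\item $\re\sum_i\tau(h_iy_i)\le\sup_u\re\sum_i\tau(h_iu^*x_iu)$ for all $h_1,\dots,h_n\in L^1(\M)$, where $u$ ranges over the unitaries of $\M$.
\item $f(\ty)\le f(\tx)$ for every norm continuous convex function $f:\M^n\to\RR$ that is constant on joint unitary orbits.
\end{enumerate}
\end{teo}

\begin{rema}
The hypothesis of $\sigma$-finiteness cannot be dropped. Let $x$ be a projection with separable infinite dimensional range in a nonseparable Hilbert space $H$. Then $1$ is in the weak closure of the unitary orbit of $x$ in $B(H)$, while all the elements of $\overline{\co}\,\U(x)$ have separable range.
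\end{rema}

We pass from Theorem \ref{finito} to weak limits in two steps. Both consist in cutting a block tridiagonal form into long blocks and averaging over the position of the cuts, in the spirit of Berg's technique \cite{Be}. In the two lemmas below $\tx$ consists of self-adjoint contractions, $\ty\in\overline{\co}^{\,w}\U(\tx)$, and $w\ge5$ is an integer. We use the following consequence of \eqref{cs}. If $\|z_\sigma\|\le2$ and $I_\sigma$ are projections with $\av I_\sigma^\perp\le4/w$, then
\begin{equation}\label{pinch}
\|\av(z_\sigma-I_\sigma z_\sigma I_\sigma)\|\le8/\sqrt w .
\end{equation}

\begin{lema}\label{casi}
Let $N=N(n,\eps)$ be as in Theorem \ref{finito}. There are $\rho\in\cD_{w^2N}(\M)$ and a projection $q$, of arbitrarily small trace, such that $\|(\rho(x)-y)q^\perp\|\le2\eps+8/\sqrt w$.
\end{lema}

\begin{proof}
Take a net $\rho_\gamma\in\cD(\M)$ with $\rho_\gamma(\tx)\to\ty$ strongly. We may assume that it converges pointwise weakly to a positive unital map $\Lambda$, and then $\tau\Lambda\le\tau$ on positive elements. Fix $\delta>0$. Choose projections of finite trace $p_j\uparrow1$, with $p_j=0$ for $j\le0$, such that $p_{j+1}^\perp xp_j=p_{j+1}^\perp yp_j=0$ and
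\[
\tau(p_{j+1}^\perp\Lambda(p_j))\le2^{-j}\delta,\qquad\tau(p_j\Lambda(e))\le2^{-j}\delta
\]
for all projections $e\le p_{j+1}^\perp$ of finite trace. For the last condition, let $p_{j+1}$ dominate a projection that almost maximizes $\tau(p_j\Lambda(\cdot))$ among those of finite trace. For $l>-w$ put $Q_l=p_{l+w-1}-p_l$ and $I_l=p_{l+w-2}-p_{l+1}$.

For any $a\ge l+w$ we have $\tau(I_l\Lambda(p_a-Q_l))\le2^{1-l}\delta$. So we can choose first $\gamma$ and then $b>a$ in such a way that $e=Q_l+p_b-p_a$ satisfies
\[
\|(\rho_\gamma(x)-y)I_l\|_2^2\le2^{-l}\delta,\qquad\tau(I_l\rho_\gamma(e^\perp))\le2^{2-l}\delta .
\]
Replace each unitary $u$ occurring in $\rho_\gamma$ by $u_e$, use \eqref{polar}, and apply Theorem \ref{finito} in $e\M e$. We obtain $N$ unitaries $u_c\in e\M e$ such that $I_l(\av u_c^*xu_c-y)I_l$ is the sum of two elements of $I_l\M I_l$, one of norm at most $\eps$ and the other with $\|\cdot\|_2^2\le C2^{-l}\delta$.

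Carry this out for every pair $(l,s)$ with $1\le s\le w$, choosing the intervals $[a,b]$ at mutual distance greater than $w+1$. For $r\in\ZZ/w\ZZ$, let $L_{r,s}$ be the set of $l\equiv r$ such that $[l-1,l+w]$ meets no interval belonging to a pair $(l',s)$. For distinct $l,l'\in L_{r,s}$ we have $e_{l,s}\,z\,e_{l',s}=0$ for $z=1,x,y$. Let $U_{r,s,c}$ be the direct sum of the corresponding unitaries, extended by the identity, and let $I_{r,s}=\sum_{l\in L_{r,s}}I_l$. The compression of $\av_cU_{r,s,c}^*xU_{r,s,c}-y$ to $I_{r,s}$ is the direct sum of the compressions considered above.

Each $p_{j+1}-p_j$ lies under $w-3$ of the $I_l$, and each $l$ is discarded for at most one $s$. Hence $\av I_{r,s}^\perp\le4/w$. By \eqref{pinch}, $\av U^*xU-y$ is the sum of an operator of norm at most $\eps+8/\sqrt w$ and an operator $B$ with $\|B\|_2^2\le C2^w\delta$. Let $q$ be the supremum, over the $n$ positions, of the projections $1_{(\eps,\infty)}(|B|)$. Then $\tau(q)\le C2^w\delta/\eps^2$, and $\delta$ is arbitrary.
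\end{proof}

\begin{lema}\label{pegado}
Suppose that, for fixed $N$ and $\eps$, there are $\rho\in\cD_N(\M)$ and projections $q$ of arbitrarily small trace with $\|(\rho(x)-y)q^\perp\|\le\eps$. Then some $\rho\in\cD_{wN}(\M)$ satisfies $\|\rho(x)-y\|\le\eps+8/\sqrt w$.
\end{lema}

\begin{proof}
Let $D=1+2n+2N(w+1)$. For $l>-w$ choose $\rho_l$, with unitaries $u_{l,c}$, and $q_l$ as in the hypothesis, with $\tau(q_l)\le(2D)^{-l-w}$. Put $F_j=1$ for $j\le0$. For $j\ge1$ let $F_j$ be the supremum of the range projections of the operators $s_j\cdots s_{k-1}q_{k-w}$ with $k\ge j$, where $s_i$ is one of $1,x,y$ or one of the $u_{l,c}^{\pm1}$ with $l\le i\le l+w$. The $F_j$ decrease, $\tau(F_j)\le2^{1-j}$ for $j\ge1$, and $F_j^\perp s_jF_{j+1}=0$.

Let $Q_l=F_l-F_{l+w-1}$ and $I_l=F_{l+1}-F_{l+w-2}$. Then $I_l\le q_l^\perp$ and $u_{l,c}I_lu_{l,c}^*\le Q_l$. One of $I_l$ and $I_l^\perp$ is finite, so $u_{l,c}I_l$ extends to a unitary of $Q_l\M Q_l$. For $r\in\ZZ/w\ZZ$ let $U_{r,c}$ be the direct sum of these unitaries over $l\equiv r$, extended by the identity. The compression of $\av_cU_{r,c}^*xU_{r,c}-y$ to $\sum_{l\equiv r}I_l$ is $\sum_{l\equiv r}I_l(\rho_l(x)-y)I_l$, which has norm at most $\eps$. Now apply \eqref{pinch}.
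\end{proof}

\begin{proof}[Proof of Theorem \ref{principal}]
Taking real and imaginary parts and scaling, (1)$\Rightarrow$(3) follows from Lemmas \ref{casi} and \ref{pegado}. The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) and (2)$\Rightarrow$(5) are immediate, and (1)$\Leftrightarrow$(4) is the Hahn--Banach theorem. For (5)$\Rightarrow$(2), take for $f$ the distance to $\co\,\U(\tx)$.
\end{proof}

\section{Limits of unitary mixtures and distances to convex hulls}\label{cons}

The first corollary is the counterpart of the local form theorem of \cite{AM} for subalgebras that need not be abelian.

\begin{coro}\label{limites}
Let $\Lambda:\M\to\M$ be a pointwise weak limit of unitary mixtures, and let $\mathcal B\subseteq\M$ be a separable $C^*$-subalgebra. There are $\rho_r\in\cD(\M)$ such that $\|\rho_r(b)-\Lambda(b)\|\to0$ for all $b\in\mathcal B$.
\end{coro}

\begin{proof}
Let $(b_i)$ be dense in the unit ball of $\mathcal B$. By Theorem \ref{principal} we can choose $\rho_r$ with $\|\rho_r(b_i)-\Lambda(b_i)\|\le1/r$ for $i\le r$. All these maps are contractions, so the convergence extends to $\mathcal B$.
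\end{proof}

\begin{coro}
Let $\tau$ be finite, let $\mathcal A\subseteq\M$ be a von Neumann subalgebra, and let $\mathcal P$ be the trace preserving conditional expectation onto $\mathcal A'\cap\M$. Then $\mathcal P(\tx)\in\overline{\co}\,\U(\tx)$ for every $\tx\in\M^n$. In particular, this holds for the conditional expectation onto any maximal abelian subalgebra.
\end{coro}

\begin{proof}
The tuple $\mathcal P(\tx)$ is the element of least $2$-norm in the weakly closed convex hull of the conjugates of $\tx$ by unitaries of $\mathcal A$. So Theorem \ref{principal} applies.
\end{proof}

The distance to the convex hull of an orbit was computed in \cite{HN} for self-adjoint operators. For arbitrary tuples it is still determined by normal functionals.

\begin{coro}
For all $\tx,\ty\in\M^n$,
\[
\operatorname{dist}\big(\ty,\co\,\U(\tx)\big)=\sup_{\sum_i\|h_i\|_1\le1}\ \inf_u\ \re\sum_i\tau\big(h_i(y_i-u^*x_iu)\big).
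\]
\end{coro}

\begin{proof}
The inequality $\ge$ is clear. By Theorem \ref{principal}, $\overline{\co}\,\U(\tx)$ is $\sigma$-weakly compact. So a normal functional separates it from any closed ball centered at $\ty$ that it does not meet.
\end{proof}

\section{Some technical results}\label{tec}

We now prove Proposition \ref{paso}, with the conventions of section \ref{local}. After three lemmas we establish a version in which $\cQ$ is replaced by a sum of squared commutators. We then reduce the general case to it.

\subsection{Level sets, increments and a maximal inequality}

The first lemma is a variant of the argument with level sets in \cite{Co}.

\begin{lema}\label{nivel}
Let $0\le a\le1$, $e_t=1_{(t,1]}(a)$, $D=D^*$ and $0<\theta<1$. There is $W\ge0$ with
\[
\int_0^1|[D,e_t]|^2dt\le16\,\theta\|D\|^2a+W,\qquad\tau(W)\le12\,\theta^{-1}\|[D,a^{1/2}]\|_2^2 .
\]
\end{lema}

\begin{proof}
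Let $p_t$ be the spectral projection of $a$ for $(t/(1+\theta),t(1+\theta))$, and put $W=2\int_0^1|[D,e_t]-p_t[D,e_t]p_t|^2dt$. The first inequality holds because $\int p_t\,dt\le2\theta a$. Compute $\tau(W)$ with the joint spectral measure of the left and right multiplications by $a$. A pair of values $s>s'$ contributes only if $s\ge(1+\theta)s'$, and then with weight at most $2(s-s')\le12\,\theta^{-1}(\sqrt s-\sqrt{s'})^2$.
\end{proof}

\begin{lema}\label{qr}
Let $\zeta_1,\dots,\zeta_r\in\hM$ and $G^{(k)}=(1+\sum_{i\le k}\zeta_i\zeta_i^*)^{-1}$. For $D=D^*$,
\[
\sum_k\big\|[D,(G^{(k-1)}-G^{(k)})^{1/2}]\big\|_2^2\le18\sum_k\|[D,\zeta_k]\|_2^2 .
\]
\end{lema}

\begin{proof}
Let $\zeta$ be the row $(\zeta_k)$, take a Cholesky factorization $1+\zeta^*\zeta=R^*R$ with $R$ and $R^{-1}$ upper triangular, and put $b=\zeta R^{-1}$. Both $b$ and $R^{-1}$ are contractions. Looking at the first $k$ columns we get $\sum_{i\le k}b_ib_i^*=1-G^{(k)}$, so $b_kb_k^*=G^{(k-1)}-G^{(k)}$.

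Let $\partial=i[D,\cdot]$ act entrywise, and use the unnormalized trace on matrices. The matrix $V=(\partial R)R^{-1}$ is upper triangular, and
\[
V+V^*=R^{*-1}\partial(\zeta^*\zeta)R^{-1}=2\re\big(b^*(\partial\zeta)R^{-1}\big).
\]
Hence, with $L=\operatorname{diag}(\im V_{kk})$, we have $\|V-iL\|_2\le\|V+V^*\|_2\le2\|\partial\zeta\|_2$. Since $\partial b=(\partial\zeta)R^{-1}-bV$, it follows that $\|\partial b+ibL\|_2\le3\|\partial\zeta\|_2$. The entries of $\partial b+ibL$ are $i(Db_k-b_k(D-L_{kk}))$, so \eqref{ay} finishes the proof.
\end{proof}

\begin{lema}\label{maximal}
In a von Neumann algebra with a finite trace $\Tr$, let $p_1\le\dots\le p_r$ be projections, and let $B,\sigma_k\ge0$ with $\sum_k\sigma_k\le1$. Then
\[
\sum_k\Tr(Bp_k\sigma_kp_k)\le\|B\|_2\Big(2\sum_k\Tr\sigma_k\Big)^{1/2}.
\]
\end{lema}

\begin{proof}
We have $\|\sum_kp_k\sigma_kp_k\|_2^2\le2\sum_k\Tr\big(p_k\sigma_kp_k\sum_{k'\ge k}\sigma_{k'}\big)\le2\sum_k\Tr\sigma_k$.
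\end{proof}

\subsection{Averaging on almost central vectors}

\begin{pro}\label{central}
For $0<\eps,\beta<1$ there are $\kappa>0$ and integers $T,N_0$, depending only on $n,\eps,\beta$, with the following property. Let $g\in\hM$ be unitary, $h=g-1$, and let $\tx'$ be a tuple of self-adjoint contractions in $\hM$ with $\|(x-x')h\|\le\eps$. Let $\cS$ consist of the real and imaginary parts of $h$, $x'h$ and $h^*x'h$, and put $\cE(\zeta)=\sum_{D\in\cS}\|[D,\zeta]\|_2^2$. Then there are unitaries $U_1,\dots,U_{N_0}\in\M$ and $0\le Y\le1$ in $\hM$ that satisfy {\rm(i)} and {\rm(ii)} of Proposition \ref{paso}, and
\begin{equation}\label{tres}
\|Y^{1/2}\zeta\|_2^2\le\beta\big(T^{-1}\|\zeta\|_2^2+T\cE(\zeta)\big),\qquad\zeta\in L^2(\hM).
\end{equation}
\end{pro}

We shall construct projections $F_j\downarrow0$ and, for each level $l$, unitaries that act correctly on $F_l-F_{l+w}$. These are assembled from random samples of $g$, cut down to almost central projections. Whatever goes wrong at level $l$ is moved into $F_{l+w}$, by a stopping argument of Cuculescu's type \cite{Cu}, and is left to the higher levels. This in turn enlarges the lower projections, so all the levels have to be built at the same time. The bookkeeping was suggested by Lipschitz percolation \cite{DD} and by the push--relabel method \cite{GT}.

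\begin{proof}
Fix an integer $w\ge\max(10,\eps^{-2})$. Let $A$ be an integer, large in terms of $n,w,\beta$, and put
\[
\theta=A^{-1/4}\le\eps^2/4,\qquad T=A^{w+3},\qquad N=T^6,\qquad m=4(w+3).
\]
For $s=(s_c)\in\M^N$ write $\langle s\rangle=T^{-2}\sum_cs_c$, and let $\tn{s}=\|\langle s^*s\rangle\|^{1/2}$ be the associated seminorm. We write $\approx$ when two operators differ by at most $C\eps$ in norm. Put $z=g^*x'g-x'$, which is a linear combination of elements of $\cS$ and satisfies $z\approx g^*xg-x$. Finally, let
\[
\Theta=\Big(1+T^2\sum_{D\in\cS}[D,[D,\cdot\,]]\Big)^{-1}.
\]
Each map $\exp(-t[D,[D,\cdot\,]])$ is a Gaussian average of inner automorphisms. So, by the Trotter formula, $\Theta$ is unital, completely positive and trace preserving on $\hM$.

\medskip\noindent\emph{Step 1: the construction.}
At each stage we have decreasing sequences of projections $F_j\in\M$ and $\hF_j\in\hM$, indexed by $\ZZ$, such that
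\begin{equation}\label{tri}
F_j\le\hF_j,\quad F_j^\perp xF_{j+1}=F_j^\perp E(z)F_{j+1}=0,\quad\hF_j^\perp D\hF_{j+1}=0\quad(D\in\cS).
\end{equation}
Initially they equal $1$ for $j\le0$ and $0$ for $j>0$, and they only increase. Put $f_j=\tau(\hF_j)$. To \emph{add} a projection $q$ to $F_j$ or $\hF_j$ means to replace the latter by its supremum with $q$, and then to enlarge the projections of index at most $j$ as little as possible so that monotonicity and \eqref{tri} are restored. This increases $f_{j-d}$ by at most $C^{d+1}\tau(q)$. So, for large $A$, it increases
\[
\Sigma=\sum_{j\ge1}A^jf_j
\]
by at most $CA^j\tau(q)$.

For each level $l>-w$ we also keep the following data: an operator $0\le a_l\le1$ in $\hM$, with $G_l=1-a_l$; a projection $P_l\in\M^N$; an element $v_l=P_lv_lP_l$ with $1+v_l$ unitary; an operator $W_l\ge0$ in $\M$; and a tuple $Z_l$ of self-adjoint elements of $\M$. All of $a_l,P_l,v_l,W_l,Z_l$ start at $0$. There are two kinds of operations.

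A \emph{deposit at level $l$} goes as follows. For $\zeta\in\hM$ let
\[
a(\zeta)=G_l\zeta(1+\zeta^*G_l\zeta)^{-1}\zeta^*G_l=G_l-(G_l^{-1}+\zeta\zeta^*)^{-1}.
\]
Choose $\zeta$ so that the quantity
\begin{equation}\label{ganancia}
\tau(\hF_l\,a(\zeta))-\beta\big(T^{-1}\|\zeta\|_2^2+T\cE(\zeta)\big)
\end{equation}
is at least half of its supremum, which is nonnegative. Let $a=a(\zeta)$ and replace $a_l$ by $a_l+a$. For each $D\in\cS$ add to $W_l$ the operator $E(W)$, where $W$ is given by Lemma \ref{nivel}. Let $e_t=1_{(t,1]}(a)$ and $v_t=g_{e_t}-e_t$. Taking the polar decomposition in $\hM\,\bar\otimes\,L^\infty(0,1)$ makes $v_t$ measurable in $t$.

Independently for each $c\le N$, let $(e_c,v_c)=(0,0)$ with probability $1-T^{-4}$. Otherwise let $(e_c,v_c)$ be the value of $(e_t,v_t)$ at a random point of $\Omega\times(0,1)$. Put
\[
e'=1_{[1/2,1]}(P_l^\perp eP_l^\perp),\qquad v'=(1+v)_{e'}-e' .
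\]
Replace $(P_l,v_l)$ by $(P_l+e',v_l+v')$, and add $\bigvee_ce'_c$ to $F_{l-m}$. The outcome of the random choice will be fixed in Step 2. The tuple $Z_l$ records the sampling error:
\[
Z_l=\langle\sigma(P_l,v_l)\rangle-\cI_l\big(\sigma(e_t,v_t)\big),
\]
where
\[
\sigma(e,v)=\big(e,\ \re v,\ \im v,\ (1+v)^*\tx(1+v)-\tx\big)
\]
and $\cI_l$ denotes the sum of $E\int_0^1(\cdot)\,dt$ over the deposits made so far at level $l$.

The second operation is to \emph{enforce} a triple $(p,B,\vartheta)$, where $p$ is one of the $F_j$ or $\hF_j$ and $B$ is self-adjoint. It consists in adding $q=1_{(\vartheta,\infty)}(|p^\perp Bp^\perp|)$ to $p$, after which $\|p^\perp Bp^\perp\|\le\vartheta$. We use the following triples, where $d\ge1$:
\begin{enumerate}
\item[(a)] $(F_{j-d},\ E(\hF_j),\ \theta^d)$;
\item[(b)] $(\hF_{j-d},\ \Theta(\hF_j),\ \theta^d)$;
\item[(c)] $(\hF_{j-d},\ a_l\hF_ja_l,\ \theta^d)$, for $l-1\le j\le l+w+d$;
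\item[(d)] $(F_{j-1},\ \langle s^*F_js\rangle,\ \theta)$, for $s\in\{v_l,v_l^*\}$ and $j\in\{l,l+w\}$;
\item[(e)] $(F_{l+w+1},\ B,\ \theta)$, where $B$ runs in succession through $W_l$ and the entries of $Z_l$. For given $l$ this counts as one operation.
\end{enumerate}
There are countably many operations. We perform them in a sequence in which each occurs infinitely often.

\medskip\noindent\emph{Step 2: the bound $\Sigma\le1$.}
All the quantities in this step refer to an arbitrary finite stage, where $\Sigma<\infty$. The values chosen in \eqref{ganancia} are nonnegative, their first terms add up to at most $f_l$, and $\tau(a(\zeta))\le\|\zeta\|_2^2$. With Lemmas \ref{nivel} and \ref{qr}, this gives
\begin{equation}\label{masa}
\tau(a_l)\le\frac{Tf_l}{\beta},\qquad\tau(W_l)\le\frac{Cf_l}{\theta\beta T}.
\end{equation}

Consider one deposit and one index $c$, and omit the indices. Since $e'$ is a nearest projection to $P^\perp eP^\perp$ in the $2$-norm, $\|e'-e\|_2\le4\|Pe\|_2$; also $\tau(e')\le\tau(e)$. The contraction $s=e'(1+v)e'$ is within $2\|e'-e\|_2$ of the partial isometry $e+v$, and within $\|e'-s^*s\|_2$ of $e'+v'$. Hence $\|v'-v\|_2\le C\|Pe\|_2$. These differences are supported in $e\vee e'$. The map $\sigma$ is additive on orthogonal corners except for the terms $v_l^*xv'$ and their adjoints. Therefore $\sigma(P,v_l)$ changes by $\sigma(e,v)+r$, where
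\[
\|r\|_1\le C\|e\|_2\sum_s\|Pse\|_2\le CT^{-2}\tau(e)+CT^2\sum_s\tau(Pses)
\]
and $s$ runs through $1,x_1,\dots,x_n$. So each entry of $Z_l$ changes by the corresponding entry of $\langle r\rangle$, plus a random operator of mean zero whose squared $2$-norm has mean at most $CT^{-2}\tau(a)$.

Let $Z_l^0=\langle P_l\rangle-E(a_l)$ be the first entry of $Z_l$, let $\pi_l=\tau\langle P_l\rangle$, and put
\[
\Pi_l=\tau\psi(Z_l^0)+\sum_{B\in Z_l}\tau\psi\big(F_{l+w+1}^\perp BF_{l+w+1}^\perp\big).
\]
The mean increase of $\pi_l$ in the deposit is at most $\tau(a)$. By \eqref{klein}, that of $\Pi_l$ is at most
\[
C_0T^{-2}\Big(\tau(a)+\av_s\tau\big(\langle P_l\rangle sE(a)s\big)\Big)
\]
for some $C_0=C_0(n)$. We fix an outcome for which the increase of $\Pi_l+2C_0T^{-2}\pi_l$ does not exceed its mean. By \eqref{klein}, enlarging $F_{l+w+1}$ does not increase $\Pi_l$. A projection $q$ added in (e) for an entry of $Z_l$ decreases $\Pi_l$ by at least $\psi(\theta)\tau(q)$. Now sum over time, using that $P_l$ increases and that the operators $a$ add up to $a_l\le1$. We obtain
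\[
\Pi_l+2C_0T^{-2}\pi_l+\psi(\theta)\sum\tau(q)\le C_0T^{-2}\big(3\tau(a_l)+\pi_l\big).
\]
With $\eta_l=3C_0f_l/(\beta T)$, it follows from \eqref{masa} that
\begin{equation}\label{muestreo}
\pi_l\le3Tf_l/\beta,\qquad\psi(\theta)\sum\tau(q)\le\eta_l,\qquad\tau(p\langle P_l\rangle)\le2\tau(p)+\eta_l
\end{equation}
for all projections $p\in\M$. The last inequality uses $|t|\le1+\psi(t)$.

The projections $q_1,q_2,\dots$ added by one fixed triple are mutually orthogonal. Let $q$ be their sum. If $B$ is positive and increases in time, then $\vartheta\tau(q)\le\tau(B)$. Thus $\tau(q)\le\theta^{-d}f_j$ in (a) and (b). Likewise, by \eqref{masa} and \eqref{muestreo}, $\tau(q)\le C\theta^{-2}\eta_l$ in (e).

For (c), let $b$ be the row of the square roots of the increments of $a_l$. The past values of $a_l$ have the form $bp_kb^*$, with increasing coordinate projections $p_k$. Lemma \ref{maximal}, with $B=b^*\hF_jb$ and $\sigma_k=b^*q_kb$, gives $\theta^d\tau(q)\le(2f_j\tau(q))^{1/2}$. So $\tau(q)\le2\theta^{-2d}f_j$.

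For (d), the past values of $s$ are $sp_k$, where $p_k$ are the past values of $P_l$. Apply Lemma \ref{maximal} in $\M^N$, with the trace $\tau\langle\cdot\rangle$, $B=s^*F_js$ and $\sigma_k=P_lq_kP_l$. It gives
\[
\theta\tau(q)\le C\big(\tau(F_j\langle P_l\rangle)\,\tau(q\langle P_l\rangle)\big)^{1/2}.
\]
By \eqref{muestreo}, $\tau(q)\le C\theta^{-2}(f_j+\eta_l)$.

Finally, the projections added to $F_{l-m}$ by the deposits at level $l$ have total trace at most $T^2\pi_l\le3T^3f_l/\beta$. Weight each of these bounds by the power of $A$ given by the index of the projection to which we add. Since $\theta^{-2}=A^{1/2}$, $T=A^{w+3}$ and $A^m=T^4$, we get
\[
\Sigma\le Cw\beta^{-1}A^{-1/2}\sum_{j\in\ZZ}A^jf_j\le Cw\beta^{-1}A^{-1/2}(\Sigma+2).
\]
So $\Sigma\le1$ if $A$ is large.

\medskip\noindent\emph{Step 3: the limit.}
The operators $F_j,\hF_j,a_l,P_l$ increase in time, and $v_l$ is an orthogonal sum. Hence all of them converge $*$-strongly, and from now on these letters denote the limits. By Step 2, $F_j\downarrow0$. The relations \eqref{tri} and the inequalities enforced in (a)--(d) hold at infinitely many stages, so they hold in the limit. Also $P_l\le F_{l-m}$.

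The values chosen in \eqref{ganancia} at a given level are summable, so the suprema tend to $0$. In the limit, therefore, \eqref{ganancia} is at most $0$ for each $\zeta$, where $a(\zeta)$ is given by the first of its two expressions. Replacing $\zeta$ by $t\zeta$ and letting $t\to0$, we find
\begin{equation}\label{final}
\|\hF_lG_l\zeta\|_2^2\le\beta\big(T^{-1}\|\zeta\|_2^2+T\cE(\zeta)\big)=\beta T^{-1}\tau(\zeta^*\Theta^{-1}(\zeta)).
\end{equation}

We claim that, with $H=F_{l+w}^\perp$ and $u_l=1+v_l$,
\begin{equation}\label{efecto}
\begin{gathered}
\tn{P_lH}\le2,\qquad H\langle v_l\rangle H\approx HE(ha_l)H,\\
H\langle u_l^*xu_l-x\rangle H\approx HE(za_l)H .
\end{gathered}
\end{equation}
It suffices to prove this just after an operation (e) at level $l$. Let $H'=F_{l+w+1}^\perp$, so that $xH=H'xH$, and write $\cI,e,v$ for $\cI_l,e_t,v_t$. The compression of $Z_l$ to $H'$ has norm at most $\theta$. This gives the first relation, and allows us to replace $\langle\sigma(P_l,v_l)\rangle$ by $\cI(\sigma(e,v))$ in the others. We have $\|e\|_\cI\le1$ and $\|v\|_\cI\le2$. By Lemma \ref{nivel} and the bound on $H'W_lH'$, $\|[D,e]H'\|_\cI\le C\eps$ for $D\in\cS$. By \eqref{polar}, then, $\|(v-he)H'\|_\cI\le C\eps$. So \eqref{cs} shows that, after compression to $H'$,
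\[
E(a_lD)\approx\cI(eDe)\approx E(Da_l),\qquad\cI(v)=\cI(ev)\approx\cI(ehe)\approx E(ha_l).
\]
After compression to $H$, it follows that
\begin{gather*}
\cI(xv)\approx E(x'ha_l),\qquad\cI(v^*x)\approx E(a_lh^*x')\approx E(h^*x'a_l),\\
\cI(v^*xv)\approx\cI(eh^*x'he)\approx E(h^*x'ha_l).
\end{gather*}
These three relations add up to the last one in \eqref{efecto}.

\medskip\noindent\emph{Step 4: cutting off each level.}
We fix $l$ and omit it from $u,v,a,P$. We shall replace $u$ by a unitary $U^{(l)}\in\M^N$ that is the identity on $F_{l+w}$ and has little effect outside $F_l$. Inequality \eqref{cs} is used for the map $\langle\cdot\rangle$ without further mention.

Let $J=F_{l+w-1}^\perp$ and $u'=u_H+F_{l+w}$. By \eqref{polar}, $v'=u'-1$ equals $HvH+r$ with $r=\delta_*u_H\delta$. By \eqref{efecto} we have $\tn{\delta},\tn{\delta_*}\le C$, and by (d) we have $\tn{\delta J},\tn{\delta_*J}\le\eps$. Therefore
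\begin{equation}\label{interior}
\begin{gathered}
\tn{v'}+\tn{v'^*}+\|\langle v'\rangle\|\le C,\\
\tn{(v'-v)J}+\tn{(v'-v)^*J}+\|\langle r\rangle J\|+\|\langle r^*\rangle J\|\le C\eps .
\end{gathered}
\end{equation}
Next let $Q=F_l$, $S=Q^\perp v'Q$, $V=u'_Q$, and
\[
U=U^{(l)}=\begin{pmatrix}V&0\\0&Q^\perp\end{pmatrix}
\begin{pmatrix}(Q-S^*S)^{1/2}&-S^*\\S&(Q^\perp-SS^*)^{1/2}\end{pmatrix}
\]
with respect to $Q+Q^\perp=1$. This is a unitary with $UQ=u'Q$, and
\[
U-1=v'Q-S^*-LS^*,\qquad L=V-Q+S\big(Q+(Q-S^*S)^{1/2}\big)^{-1}.
\]
Here $\|L\|\le3$, and $\tn{L^*}\le C$ by \eqref{polar} and \eqref{interior}. Since $v$ and $v^*$ vanish on $F_{l-m}^\perp$, so do $v'$ and $v'^*$. Hence $U-1$ is supported in $F_{l-m}-F_{l+w}$. Putting $\Delta_l=\langle U^*xU-x\rangle$, we have
\begin{equation}\label{acotado}
\tn{U-1}+\|\langle U-1\rangle\|+\|\Delta_l\|\le C .
\end{equation}

Let $O=F_{l-3}^\perp$. Then $(U-1)O=-(1+L)Qv'^*O$, and $\tn{Qv'^*O}\le C\eps$ by (d) and \eqref{interior}. Furthermore $Q\langle v'^*\rangle O\approx HQE(ah^*)O$ by \eqref{efecto} and \eqref{interior}, and
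\[
QE(ah^*)O=E\big(Qa\hF_{l-1}^\perp h^*O\big)+E\big(Qa\hF_{l-1}h^*\hF_{l-2}O\big)\approx0
\]
by (c) and (a). Thus $\tn{(U-1)O}\le C\eps$ and $\langle U-1\rangle O\approx0$. As $U^*-1=-(U-1)-|U-1|^2$, also $\langle U^*-1\rangle O\approx0$. By \eqref{tri} we conclude that
\begin{equation}\label{fuera}
\Delta_lF_{l-4}^\perp\approx0 .
\end{equation}

Now let $I_l=F_l-F_{l+w-2}$ and $s=(U-u)I_l=(v'-v)I_l$. Then $\tn{s}\le C\eps$, and $I_lx\langle s\rangle=I_lxJ\langle r\rangle I_l\approx0$. Expanding $UI_l=I_l+vI_l+s$ and using \eqref{efecto}, we obtain
\[
I_l\Delta_lI_l\approx I_l\langle u^*xu-x\rangle I_l\approx I_lE(z)I_l-I_lE(zG_l)I_l .
\]
Put $I_l^\circ=F_{l+1}-F_{l+w-3}$ and $S_l=(\hF_l-\hF_{l+w})G_l$. By \eqref{tri}, $I_l^\circ E(z)I_l=I_l^\circ E(z)$ and $I_l^\circ z\hF_l^\perp=0$. By \eqref{tri} and (a), $\|\hF_{l+w}zI_l^\circ\|_E\le C\eps$. Hence
\begin{equation}\label{dentro}
I_l^\circ\Delta_lI_l\approx I_l^\circ E(z)-I_l^\circ E(zS_l)I_l .
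\end{equation}

\medskip\noindent\emph{Step 5: the operator $Y$.}
By (c),
\begin{equation}\label{banda}
\|S_l\hF_{l-d}^\perp\|\le\theta^{d/2},\qquad\|S_l\hF_{l+w+d}\|\le\theta^{d/2}\qquad(d\ge1).
\end{equation}
Let $\hM$ act on $L^2(\hM)$ by left multiplication. For projections $p,q$ we have $\|p\Theta(q\zeta)\|_2^2\le\|p\Theta(q)p\|\,\|\zeta\|_2^2$, because $\Theta$ is completely positive and trace preserving. So by (b) the operator $\hF_{j-d}^\perp\Theta\hF_j$ on $L^2(\hM)$ has norm at most $\theta^{d/2}$. Consequently, if $|l-l'|\ge w+3d$, both $S_lS_{l'}^*$ and $S_l\Theta S_{l'}^*$ have norm at most $3\theta^{d/2}$. For arbitrary $l,l'$, their norms are at most $1$ and $\beta/T$ respectively, by \eqref{final}. For large $A$ we have $\sum_{d\ge8(w+4)}\theta^{d/2}\le\beta/T$. By the Schur test, the operator matrices $(S_lS_{l'}^*)$ and $(S_l\Theta S_{l'}^*)$ have norms at most $C_1w$ and $C_1w\beta/T$, for an absolute constant $C_1$. Therefore
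\[
Y=(C_1w)^{-1}\sum_lS_l^*S_l
\]
satisfies $0\le Y\le1$ and $\Theta^{1/2}Y\Theta^{1/2}\le\beta/T$. The latter is \eqref{tres}.

Let $p_j=F_j-F_{j+1}$ for $j\ge0$; these projections add up to $1$. By \eqref{banda} and (a), $\|S_lp_j\|_E\le2\theta^{d/2}$ if $j<l-2d$ or $j\ge l+w+d$. So the scalar matrix $(\|S_lI_l^\perp p_j\|_E)_{l,j}$ has row and column sums at most $C$. Thus $\sum_l\|S_lI_l^\perp\xi\|_2^2\le C\|\xi\|_2^2$ for $\xi\in L^2(\M)$, and
\begin{equation}\label{resto}
\sum_l\|S_lI_l\xi\|_2^2\le Cw\|Y^{1/2}\xi\|_2^2+C\|\xi\|_2^2 .
\end{equation}

\medskip\noindent\emph{Step 6: adding up the levels.}
Let $m'=m+w+1$. For $r\in\ZZ/m'\ZZ$ and $c\le N$ put
\[
U_{r,c}=1+\sum_{l\equiv r}\big(U_c^{(l)}-1\big).
\]
The terms have orthogonal supports, and by \eqref{tri} $x$ has no entries between different supports. So these are $N_0=m'N$ unitaries. With $\kappa=(w-4)/(m'T^4)$ they satisfy
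\[
\av(U-1)=\frac{\kappa}{w-4}\sum_l\langle U^{(l)}-1\rangle,\qquad
\av(U^*xU-x)=\frac{\kappa}{w-4}\sum_l\Delta_l .
\]
For projections $q_l,q_l'$ and operators $R_l$ we have
\begin{equation}\label{suma}
\Big\|\sum_lq_lR_lq_l'\Big\|\le\Big\|\sum_lq_l\Big\|^{1/2}\Big\|\sum_lq_l'\Big\|^{1/2}\sup_l\|R_l\| .
\end{equation}
Both $U^{(l)}-1$ and $\Delta_l$ are supported in $M_l=F_{l-m-1}-F_{l+w+1}$, and $\sum_lM_l\le Cw$. So (i) follows from \eqref{acotado}.

Let $B_l=F_{l-4}-F_{l+w+1}-I_l^\circ$, so that $\sum_lB_l\le9$. By \eqref{acotado}, \eqref{fuera} and \eqref{dentro},
\[
\Delta_l=I_l^\circ E(z)-I_l^\circ E(zS_l)I_l+M_lR_lM_l+B_lR_l'M_l+M_lR_l''B_l,
\]
where $\|R_l\|\le C\eps$ and $\|R_l'\|,\|R_l''\|\le C$. By \eqref{suma}, the last three terms contribute at most $C(w\eps+\sqrt w)\le Cw\eps$ in norm to the sum over $l$. Also $\sum_lI_l^\circ=w-4$, and
\[
\Big\|\sum_lI_l^\circ E(zS_l)I_l\xi\Big\|_2^2\le Cw\sum_l\|S_lI_l\xi\|_2^2 .
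\]
Since $E(z)\approx E(g^*xg-x)$, (ii) now follows from \eqref{resto}.
\end{proof}

\subsection{Removing the height}

We cut the operators into long windows for $\log k$. Within a window, a change of weight turns the twisted commutators in $\cQ$ into ordinary ones.

\begin{proof}[Proof of Proposition \ref{paso}]
Here $C_\eps$ denotes constants that depend only on $n$ and $\eps$. Fix an integer $p\ge\eps^{-2}$. Choose a real trigonometric polynomial $f$ on the unit circle, with $|f|\le4$, such that $|e^{if(z)}-z|\le\eps$ outside an arc of length less than $2\pi/p$. We enlarge $\Omega$ by two independent, uniformly distributed coordinates: a $p$-th root of unity $\vartheta$, and $r\in\{1,\dots,p\}$. Let $b=f(\vartheta g)$. Then $\|e^{ib}-\vartheta g\|_E\le C\eps$.

Let $s$ be $b$ or $x$. Since $s\mapsto s_z$ is multiplicative, $\|s_z\|\le C_\eps$ on the strip, and so $t\mapsto s_{it}$ is $C_\eps$-Lipschitz in norm. Choose a Schwartz function $\varphi\ge0$ of integral $1$, depending only on $n$ and $\eps$, whose Fourier transform is supported in some interval $[-L,L]$, and for which
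\[
s_z^\varphi=\int s_{z+it}\,\varphi(t)\,dt
\]
satisfies $\|s_0^\varphi-s\|\le\eps/2$. Put $\ell=\log k+10Lr$ and $P=10pL$. The operators $s_z^\varphi$ have no entries between spectral subspaces of $\ell$ at distance greater than $L$.

Take smooth $P$-periodic functions $0\le\chi_b,\chi_x\le1$ and $\phi>0$ with the following properties on $[0,P]$. The function $\chi_b$ is supported in $[4L,P-4L]$ and equals $1$ on $[5L,P-5L]$. The function $\chi_x$ is supported in $[L,P-L]$ and equals $1$ on $[2L,P-2L]$. Finally, $\phi(t)=e^{-t/2}$ on $[L,P-L]$. We use the same letters for these functions of $\ell$, and define
\[
s'=\chi_s\,s_0^\varphi\,\chi_s,\qquad g'=e^{ib'} .
\]
The self-adjoint operator $s'$ is block diagonal with respect to the periods, and on each block $\phi$ is a scalar multiple of $k^{-1/2}$. Hence
\begin{equation}\label{peso}
\phi^{-1}s'\phi=\chi_s\,s_{-1/2}^\varphi\,\chi_s,\qquad\phi\,s'\phi^{-1}=\chi_s\,s_{1/2}^\varphi\,\chi_s .
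\end{equation}
We have $x'\chi_b=x_0^\varphi\chi_b$, so $\|(x-x')(g'-1)\|\le\eps$. Since $\av_r(1-\chi_b)^2\le1/p$ and $b_0^\varphi$ does not depend on $r$, we have $\|\av_r|b'-b|^2\|\le C\eps^2$. Duhamel's formula gives $\|g'-e^{ib}\|_E\le C\eps$, and therefore
\[
\|E(g'^*xg')-E(g^*xg)\|\le C\eps .
\]
Apply Proposition \ref{central} to $g'$ and $\tx'$, with $\beta$ to be chosen. We get (i), (ii) and \eqref{tres}, and it remains to deduce (iii).

Let $\varsigma$ be the unitary $\eta\mapsto k^{2\pi i/P}\eta\,k^{-2\pi i/P}$ of $L^2(\hM)$. For $1\le j\le T$ let $z_j=e^{2\pi ij/T}$, and consider the Fej\'er polynomials
\[
\omega_j(z)=\Big|\frac1T\sum_{q=0}^{T-1}(z/z_j)^q\Big|^2,\qquad|z|=1 .
\]
They satisfy $\sum_j\omega_j=1$ and $\omega_j(z)|z-z_j|^2\le4/T^2$. So the vectors $\eta_j=\omega_j(\varsigma)\eta$ add up to $\eta$, and
\[
\sum_j\|\eta_j\|_2^2\le\|\eta\|_2^2,\qquad\sum_j\|(\varsigma-z_j)\eta_j\|_2^2\le4T^{-2}\|\eta\|_2^2 .
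\]
The map $\varsigma$ only translates the variable $t$ in the integrand of $\cQ$. Thus $\cQ(\eta_j)\le K'\cQ(\eta)$, where $K'$ denotes constants depending on $n,\eps,T$. Put
\[
\gamma_j=\|(\varsigma-z_j)\eta_j\|_2+\sum_{s=b,x}\|s_{-1/2}^\varphi\eta_j-\eta_js_{1/2}^\varphi\|_2 .
\]
Split the integral defining $s^\varphi_z$ into a bounded interval and a tail on which $\varphi$ has integral at most $1/T$, and use the Leibniz rule for the polynomial $b$. This bounds the last sum by $C_\eps T^{-1}\|\eta_j\|_2+K'\cQ(\eta_j)^{1/2}$. Hence
\begin{equation}\label{gama}
\sum_j\gamma_j^2\le C_\eps T^{-2}\|\eta\|_2^2+K'\cQ(\eta).
\end{equation}

Fix $j$. A tilde will indicate that $\ell$ is replaced by $\ell+jP/T$, which does not affect \eqref{peso}. We write $\sim$ for equality up to $C_\eps\gamma_j$ in the $2$-norm. A smooth $P$-periodic function of $\ell$ is a Lipschitz function of $e^{2\pi i\ell/P}$. So $\chi_s\eta_j\sim\eta_j\tilde\chi_s$ and $\phi\eta_j\sim\eta_j\tilde\phi$. Let $\zeta_j=\eta_j\tilde\phi^2\sim\phi\eta_j\tilde\phi$. By \eqref{peso},
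\[
s'\zeta_j\sim\phi\,\chi_ss_{-1/2}^\varphi\chi_s\,\eta_j\tilde\phi\sim\phi\,\eta_j\,\tilde\chi_ss_{1/2}^\varphi\tilde\chi_s\,\tilde\phi=\phi\,\eta_j\tilde\phi\,\tilde s'\sim\zeta_j\tilde s' .
\]
This relation passes to products and exponentials. So $D\zeta_j\sim\zeta_j\tilde D$ for each $D$ in the set $\cS$ of Proposition \ref{central}, with $\tilde D$ self-adjoint. By \eqref{ay}, $\cE(|\zeta_j^*|)\le C_\eps\gamma_j^2$. Also $\|Y^{1/2}\eta_j\|_2\le C_\eps\|Y^{1/2}|\zeta_j^*|\,\|_2$. Now \eqref{tres} and \eqref{gama} give
\begin{align*}
\|Y^{1/2}\eta\|_2^2\le T\sum_j\|Y^{1/2}\eta_j\|_2^2&\le C_\eps\beta\sum_j\big(\|\eta_j\|_2^2+T^2\gamma_j^2\big)\\
&\le C_\eps\beta\|\eta\|_2^2+K'\cQ(\eta).
\end{align*}
Choose $\beta$ with $C_\eps\beta\le\eps^4$. Finally, replace $Y$ by its average over the two added coordinates. This does not change $\|Y^{1/2}\eta\|_2^2=\tau(Y\eta\eta^*)$ when $\eta$ is independent of them, and we obtain (i)--(iii) on the original space $\Omega$.
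\end{proof}

\end{document}
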